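\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\title{$K$-groups via submodules of free modules of fixed rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\cl}[1]{\langle #1\rangle}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sgn}{sgn}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
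\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\begin{abstract}
We show that the $K$-theory space of finitely generated modules over a ring $R$ is the loop space of the cubical set whose $m$-cubes are the submodules of $R^m$. An analogous statement holds for every small abelian category. The $n$-th $K$-group is therefore determined by the submodules of $R^{n+2}$, and after inverting $(n+2)!$ it is a homology group of an explicit complex. The same argument computes all $K$-groups of matroids.
\end{abstract}

\maketitle

\section{Introduction}

Following Nenashev's description of $K_1$ \cite{Nen98}, Grayson \cite{Gra12} presented all higher $K$-groups of an exact category by generators and relations, the generators being binary acyclic multicomplexes. It is natural to ask how small such a description can be made. The length of the complexes can be fixed. Kasprowski, K\"ock and Winges \cite{KW20,KKW20} proved this and found the relations for $K_1$, and K\"ock \cite{Koe26} has found them in all degrees. The objects in these complexes, however, remain arbitrarily large. This cannot be avoided: multicomplexes of bounded size do not generate $K_3(\overline{\bQ})$, see Proposition~\ref{prop:unbounded}. We show that the size can nevertheless be bounded if one asks for the cells of the $K$-theory space instead of generators of its homotopy groups.

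Let $R$ be any ring. The submodules of $R^m$ for $m\ge0$ form a cubical set, whose faces are obtained by intersecting with and projecting onto the coordinate hyperplanes. Our main result, Theorem~\ref{thm:main}, says that this cubical set is a delooping of the $K$-theory of finitely generated $R$-modules. Its definition involves no exact sequences, no isomorphisms and no general position condition. In particular, if $R$ is regular noetherian, then $K_n(R)$ is determined by the submodules of $R^{n+2}$, whatever the dimension of $R$. We deduce that the $K$-theory spectrum is built from Thom spectra of finite permutation groups, and that $K_n(R)[1/(n+2)!]$ is a homology group of a complex generated by submodules, see Theorem~\ref{thm:complex}. All this holds for abelian categories as well. We do not obtain a bound of this kind for projective modules over a singular ring, see Remark~\ref{rem:exact}.

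The method also applies outside linear algebra. Eppolito, Jun and Szczesny \cite{EJS20} defined the $K$-groups of matroids and showed that they contain the stable homotopy groups of spheres, and Wittich \cite{Wit26} has recently studied $K_1$. We determine the whole spectrum in Theorem~\ref{thm:matroids}.

The closest earlier constructions concern infinite fields. Complexes of subspaces in general position go back to Suslin \cite{Sus84} and to Beilinson, MacPherson and Schechtman \cite{BMS87}, and Goncharov's bi-Grassmannian complex \cite{Gon95} uses the same two kinds of faces as we do. Brown, Chan, Galatius and Payne \cite{BCGP24} relate deletion and contraction in graphs to $K(\bZ)$. Our filtration of the spectrum resembles the rank filtration of Rognes \cite{Rog92}, with finite groups in place of general linear groups.

The proof of the main theorem is given in Section~\ref{sec:proof}. It compares flags equipped with generators to flags without them. The generators of a given flag form a contractible category, once we are allowed to add redundant ones. The main point is that allowing this does not change the homotopy type, because redundant generators can be pushed off the end of a flag, see Proposition~\ref{prop:push}. That argument is in the spirit of Waldhausen's Lemmas 1.4.1 and 1.6.5 in \cite{Wal85}.

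\section{Background and Statement of Main Theorem}

Let $\cA$ be an abelian category in which the subobjects of each object form a set, and let $\cG$ be a set of objects of $\cA$. Let $\cN\subseteq\cA$ be the full subcategory of quotients of finite direct sums of objects in $\cG$. We assume that $\cN$ is closed under extensions, so that it is an exact category. Every monomorphism of $\cA$ between objects of $\cN$ is admissible. There are two main examples.
\begin{enumerate}[(i)]
\item $\cA$ is the category of left modules over a ring $R$, and $\cG=\{R\}$. Then $\cN$ consists of the finitely generated modules. If $R$ is regular noetherian, then $K_n(\cN)=K_n(R)$ by the resolution theorem \cite{Qui73}.
\item $\cA$ is any small abelian category, and $\cG$ is large enough that $\cN=\cA$. For coherent sheaves on a projective variety one can take the sheaves $\mathcal{O}(j)$.
\end{enumerate}

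We recall that $K_n(\cN)=\pi_{n+1}BQ\cN$, and that $BQ\cN\simeq|iS_\bullet\cN|$ by \cite[Section~1.9]{Wal85}. Here $iS_p\cN$ is the groupoid of flags $0=Y_0\subseteq\dots\subseteq Y_p$ in $\cN$ with chosen subquotients. We write $K(\cN)$ for the connective $K$-theory spectrum.

\begin{definition}\label{def:conf}\mbox{}
\begin{enumerate}[(a)]
\item An \emph{element} of an object $X$ is either a non-zero morphism $G\to X$ with $G\in\cG$ or the symbol $0$. Morphisms act on elements by composition, a vanishing composite being replaced by $0$.
\item For a family $(x_e)_{e\in E}$ of elements of $X$ and $S\subseteq E$, let $X_S\subseteq X$ be the sum of the images of the $x_e$ with $e\in S$. A \emph{configuration} on a finite set $E$ is an isomorphism class of pairs $M=(X,(x_e)_{e\in E})$ with $X_E=X$.
\item Let $\Conf_m$ be the set of configurations on $\{1,\dots,m\}$. The face $\partial_i^0$ omits $x_i$ and replaces $X$ by the subobject generated by the other elements. The face $\partial_i^1$ omits $x_i$ and replaces $X$ by $X/X_{\{i\}}$. The $i$-th degeneracy inserts $0$ at position $i$. This defines a cubical set $\Conf$.
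\end{enumerate}
\end{definition}

A pair as in (b) has no non-trivial automorphisms, so we will not distinguish it from its isomorphism class.

In example (i), a configuration is the same as the kernel $W$ of the surjection $R^m\to X$. Thus
\[ \Conf_m=\{\text{submodules }W\subseteq R^m\},\qquad \partial_i^0W=W\cap R^{m-1},\qquad\partial_i^1W=\mathrm{pr}_i(W). \]
Here $R^{m-1}$ is the $i$-th coordinate hyperplane and $\mathrm{pr}_i$ is the projection onto it. The degeneracies are the preimages under these projections.

Our main result is the following.

\begin{theorem}\label{thm:main}
There is a canonical weak equivalence $|\Conf|\simeq BQ\cN$. In particular,
\[ K_n(\cN)\cong\pi_{n+1}|\Conf| \]
for every $n\ge0$, and this group depends only on the cubes of dimension at most $n+2$.
\end{theorem}

To pass from homotopy groups to a chain complex, we discard direct sums.

\begin{definition}\label{def:complex}\mbox{}
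\begin{enumerate}[(a)]
\item A configuration on $E\neq\emptyset$ is \emph{connected} if no $x_e$ is $0$ and there is no subset $\emptyset\ne S\subsetneq E$ with $X=X_S\oplus X_{E\setminus S}$. Let $\Conf_m^c\subseteq\Conf_m$ be the set of connected configurations. The symmetric group $\fS_m$ acts on it.
\item Let $C_m$ be the abelian group generated by symbols $[M]$ for $M\in\Conf_m$, subject to $[M]=0$ if $M$ is not connected and $[\sigma M]=\sgn(\sigma)[M]$ for $\sigma\in\fS_m$. Set
\[ d[M]=\sum_{i=1}^m(-1)^i\big([\partial_i^0M]-[\partial_i^1M]\big). \]
\end{enumerate}
\end{definition}

If $M$ is not connected, then a face of $M$ can only be connected if it removes a summand with one element, and the two faces which do this cancel. Hence $C_*$ is a quotient complex of the cubical chain complex of $\Conf$.

\begin{theorem}\label{thm:complex}\mbox{}
\begin{enumerate}[(a)]
\item The spectrum $\Sigma K(\cN)$ is the colimit of a sequence $0=F_0\to F_1\to\cdots$ with
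\[ F_m/F_{m-1}\simeq\Sigma^\infty\big((\Conf^c_m)_+\wedge S^m\big)_{h\fS_m}, \]
where $\fS_m$ permutes the factors of $S^m=(S^1)^{\wedge m}$.
\item For every $n\ge0$ we have
\[ K_n(\cN)\Big[\tfrac1{(n+2)!}\Big]\cong H_{n+1}(C_*)\Big[\tfrac1{(n+2)!}\Big]. \]
\end{enumerate}
\end{theorem}

\begin{example}
Let $R$ be a field. The connected subspaces of $R^2$ are the lines through $(1,a)$ with $a\in R^\times$, and they define cycles $[a]$. The line through $(1,a,b)$ gives the relation $[b/a]-[b]+[a]=0$. Thus we recognise $K_1(R)=R^\times$ in $H_2(C_*)$. For $R=\bZ$, Theorem~\ref{thm:complex} and Borel's computation \cite{Bor74} show that $H_m(C_*)\otimes\bQ$ is one-dimensional for $m=1,6,10,14,\dots$ and zero otherwise.
\end{example}

Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof} and Theorem~\ref{thm:complex} in Section~\ref{sec:complex}.

\section{Proof of the main theorem}\label{sec:proof}

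Most of the argument uses only formal properties of the two kinds of faces. We isolate them, since they will be needed again for matroids.

\begin{definition}
A \emph{minor system} $\sM$ assigns a set $\sM(E)$ to every finite set $E$, functorially in bijections, with $\sM(\emptyset)$ a point. It comes with an element $\ell\in\sM(\{*\})$ and with maps
\[ \sM(E)\to\sM(T\setminus S),\qquad M\mapsto M[S,T],\qquad\text{for }S\subseteq T\subseteq E, \]
which are compatible with bijections. We write $M|T=M[\emptyset,T]$ and $M/S=M[S,E]$, and call $e\in E$ a \emph{loop} of $M$ if $M|\{e\}=\ell$. We require the following.
\begin{enumerate}[(1)]
\item $M[\emptyset,E]=M$ and $(M[S,T])[S',T']=M[S\cup S',S\cup T']$.
\item If $e$ is a loop of $M$, then $M/\{e\}=M|(E\setminus\{e\})$, and $e$ is a loop of $M/S$ whenever $e\notin S$.
\end{enumerate}
The \emph{closure} $\cl{S}$ of $S\subseteq E$ is the union of $S$ and the set of loops of $M/S$.
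\end{definition}

Configurations form a minor system with $M[S,T]=(X_T/X_S,(x_e)_{e\in T\setminus S})$. The loops are the $e$ with $x_e=0$, and $e\in\cl S$ means that the image of $x_e$ lies in $X_S$.

\begin{lemma}\label{lem:closure}
Let $M\in\sM(E)$ and $S\subseteq S'\subseteq E$.
\begin{enumerate}[(a)]
\item $\cl S\subseteq\cl{S'}$.
\item If $S'\subseteq\cl S$, then $M/S'=(M/S)|(E\setminus S')$ and $\cl{S'}=\cl S$.
\item If $A\subseteq B\subseteq E\setminus S$, then the closure of $A$ in $(M/S)|B$ is $\cl{S\cup A}\cap B$.
\end{enumerate}
\end{lemma}

\begin{proof}
By axiom (1), the loops of a restriction to $B$ are the loops which lie in $B$. This gives (c), and (a) is the second half of axiom (2). In (b), the set $S'\setminus S$ consists of loops of $M/S$. We remove them one at a time, using axiom (2).
\end{proof}

From now on, ground sets $E$ are finite subsets of $\bN$. We work in two variants at once. In the \emph{symmetric} variant all injections between ground sets are allowed, and in the \emph{ordered} variant only order-preserving ones are.

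\begin{definition}
A \emph{$p$-flag} is a triple $x=(E,M,E_\bullet)$ with $M\in\sM(E)$ and $E_0\subseteq\dots\subseteq E_p\subseteq E$.
\begin{enumerate}[(a)]
\item We call $x$ \emph{normal} if $M$ has no loops, $E_0=\emptyset$ and $E_p=E$. The \emph{normal form} of $x$ is
\[ Nx=\big(E',\,(M/E_0)|E',\,E_\bullet\setminus\cl{E_0}\big),\qquad\text{where }E'=E_p\setminus\cl{E_0}. \]
\item For a monotone map $\alpha\colon[r]\to[p]$, put $\alpha^*x=(E,M,E_{\alpha(\bullet)})$.
\item For $A\subseteq E$, put $x|A=(A,M|A,E_\bullet\cap A)$. We call $A$ \emph{spanning} if $E_i\subseteq\cl{E_i\cap A}$ for all $i$.
\end{enumerate}
\end{definition}

Note that $Nx$ is normal, and that $Nx=x$ if $x$ is normal. A spanning subset of $x$ is also spanning in $\alpha^*x$.

\begin{lemma}\label{lem:normal}
Let $x$ be a $p$-flag.
\begin{enumerate}[(a)]
\item $N\alpha^*Nx=N\alpha^*x$ for every $\alpha\colon[r]\to[p]$.
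\item If $A$ is spanning in $x$, then $A\cap E'$ is spanning in $Nx$, and $N(x|A)=(Nx)|(A\cap E')$.
\item Let $A\subseteq B\subseteq E$. Then $A$ is spanning in $x$ if and only if $A$ is spanning in $x|B$ and $B$ is spanning in $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Lemma~\ref{lem:closure} throughout.

(a) Put $S=E_0\cup(E_{\alpha(0)}\setminus\cl{E_0})$. Then $S\subseteq E_{\alpha(0)}\subseteq\cl S$. So $S$ and $E_{\alpha(0)}$ have the same closure, and $M/S$ and $M/E_{\alpha(0)}$ agree outside it. Hence both sides consist of the restriction of $M/E_{\alpha(0)}$ to $E_{\alpha(r)}\setminus\cl{E_{\alpha(0)}}$, with the subsets $E_{\alpha(i)}\setminus\cl{E_{\alpha(0)}}$.

(b) The sets $E_0\cap A$ and $E_0$ have the same closure, and $M/(E_0\cap A)$ and $M/E_0$ agree outside it. This gives the equality. The closure in $M$ of $E_0\cup(E_i\cap A\cap E')$ contains $E_i\cap A$, and therefore $E_i$. So $A\cap E'$ is spanning.

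(c) This holds because closure is monotone, idempotent and compatible with restriction.
\end{proof}

\begin{definition}
Let $W_p$ be the category whose objects are the normal $p$-flags. A morphism $x'\to x$ is an injection of ground sets whose image $A$ is spanning and which identifies $x'$ with $x|A$. Let $T_p\subseteq W_p$ be the subcategory of isomorphisms. By Lemma~\ref{lem:normal}, the operators $N\alpha^*$ make $W_\bullet$ a simplicial category and $T_\bullet$ a simplicial groupoid. We write $T^\ord_\bullet$ or $T^\sym_\bullet$ when the variant matters.
\end{definition}

\begin{prop}\label{prop:push}
For every minor system, and in both variants, the inclusion induces a weak equivalence $|T_\bullet|\to|W_\bullet|$.
\end{prop}

\begin{proof}
Consider pairs $y=(x,A_\bullet)$ consisting of a $p$-flag $x$ and subsets $A_0\subseteq\dots\subseteq A_q=E$ such that $A_0$ is spanning. We define $\alpha^*y$ by keeping the $A_j$, and $Ny$ by intersecting them with the new ground set. Let $Y_{p,q}$ be the groupoid of those pairs in which $x$ is normal. By Lemma~\ref{lem:normal}, these groupoids form a bisimplicial groupoid, and $Y_{p,q}$ is equivalent to the groupoid of functors $[q]\to W_p$ and natural isomorphisms. Hence the realisation of $Y_{p,\bullet}$ is the classifying space of $W_p$, cf.\ \cite[Lemma~1.6.5]{Wal85}, and $Y_{p,0}=T_p$. It therefore suffices to show for each $q$ that the degeneracy
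\[ s\colon T_\bullet\to Y_{\bullet,q},\qquad x\mapsto(x,E\subseteq\dots\subseteq E), \]
is a simplicial homotopy equivalence. It has the left inverse $r(x,A_\bullet)=x|A_0$. We construct a homotopy between $sr$ and the identity.

A $p$-simplex of $\Delta^1$ is a monotone map $\sigma\colon[p]\to[1]$. For a pair $y$, not necessarily normal, let $y^\sigma$ be obtained by replacing $E_\bullet$ with
\[ E_i^\sigma=\begin{cases}E_i\cap A_0&\text{if }\sigma(i)=0,\\ E_i&\text{if }\sigma(i)=1.\end{cases} \]
This is again an increasing chain, and $A_0$ is still spanning. Clearly $\alpha^*(y^\sigma)=(\alpha^*y)^{\sigma\alpha}$. We claim that
\begin{equation}\label{eq:push}
N(y^\sigma)=N((Ny)^\sigma).
\end{equation}
Since $A_0$ is spanning, we have $E_0^\sigma\subseteq E_0\subseteq\cl{E_0^\sigma}$. By Lemma~\ref{lem:closure}(b), both sides of \eqref{eq:push} consist of the restriction of $M/E_0$ to $E_p^\sigma\setminus\cl{E_0}$, with the subsets $E_i^\sigma\setminus\cl{E_0}$ and the traces of the $A_j$. This proves the claim.

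Now put $H(\sigma,y)=N(y^\sigma)$ for $y\in Y_{p,q}$. This is functorial in isomorphisms of $y$. By \eqref{eq:push} and Lemma~\ref{lem:normal}(a),
\[ H(\sigma\alpha,N\alpha^*y)=N\big((\alpha^*y)^{\sigma\alpha}\big)=N\alpha^*(y^\sigma)=N\alpha^*H(\sigma,y). \]
So $H$ is a simplicial map $\Delta^1\times Y_{\bullet,q}\to Y_{\bullet,q}$. It is $sr$ for $\sigma=0$ and the identity for $\sigma=1$.
\end{proof}

We now specialise to configurations. A normal $p$-flag $(E,(X,(x_e)),E_\bullet)$ determines the flag $X_{E_0}\subseteq\dots\subseteq X_{E_p}$ in $\cN$. The inclusion of a spanning subset induces an isomorphism of flags, and $N\alpha^*$ passes to the flag of subquotients $X_{E_{\alpha(i)}}/X_{E_{\alpha(0)}}$. So we obtain functors
\[ \Phi_p\colon W_p\to iS_p\cN \]
which commute with the simplicial operators up to the canonical, and hence coherent, isomorphisms between iterated subquotients. They induce a map $|W_\bullet|\to|iS_\bullet\cN|$.

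\begin{lemma}\label{lem:fibres}
In both variants, $\Phi_p$ induces a weak equivalence on classifying spaces.
\end{lemma}

\begin{proof}
We apply Quillen's Theorem~A \cite{Qui73}. The comma category over a flag $Y_0\subseteq\dots\subseteq Y_p$ has the following description. An object $w$ consists of a chain $\emptyset=E_0\subseteq\dots\subseteq E_p=E$ and a family $(y_e)_{e\in E}$ of non-zero elements of $Y_p$ such that the elements indexed by $E_i$ generate $Y_i$ for each $i$. A morphism is an injection which preserves the elements and identifies one chain with the trace of the other. Its image is automatically spanning.

This category has an object $w_0$, because each $Y_i$ is generated by finitely many elements. Let $w\sqcup w_0$ be the disjoint union, in which $w_0$ is placed after $w$. The inclusions $w\to w\sqcup w_0\leftarrow w_0$ are natural in $w$. Hence the comma category is contractible.
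\end{proof}

\begin{lemma}\label{lem:triangulation}
The simplicial groupoid $T^\ord_\bullet$ is levelwise equivalent to the triangulation of the cubical set $\Conf$.
\end{lemma}

\begin{proof}
The triangulation is the quotient of $\coprod_m\Conf_m\times(\Delta^1)^m$ by the face and degeneracy relations. A $p$-simplex of $(\Delta^1)^m$ is a chain $E_0\subseteq\dots\subseteq E_p$ of subsets of $\{1,\dots,m\}$. So the $p$-simplices of the coproduct are the $p$-flags on the ground sets $\{1,\dots,m\}$. Up to renumbering, the face relations allow us to apply $\partial_e^0$ for $e\notin E_p$ and $\partial_e^1$ for $e\in E_0$, and the degeneracy relations allow us to remove a loop. These moves do not change the normal form, and they transform every flag into its normal form. So the $p$-simplices of the triangulation are the normal $p$-flags on the sets $\{1,\dots,m\}$. Each object of $T^\ord_p$ is uniquely isomorphic to exactly one of these.
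\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:triangulation}, Proposition~\ref{prop:push} and Lemma~\ref{lem:fibres}, we have weak equivalences
\[ |\Conf|\simeq|T^\ord_\bullet|\xrightarrow{\ \sim\ }|W^\ord_\bullet|\xrightarrow{\ \sim\ }|iS_\bullet\cN|\simeq BQ\cN. \]
The last assertion follows by cellular approximation.
\end{proof}

\begin{remark}\label{rem:exact}
Let $\cN'\subseteq\cN$ be a full subcategory which contains $0$ and is closed under extensions, such as the category of finitely generated projective modules. The simplices all of whose subquotients $X_{E_j}/X_{E_i}$ lie in $\cN'$ form a subcomplex of $|\Conf|$. The same proof shows that it is weakly equivalent to $BQ\cN'$. It is not a union of cubes, however, so no bound on the number of elements results.
\end{remark}

\section{A chain complex for the $K$-groups}\label{sec:complex}

Let $Z_\bullet$ be a simplicial symmetric monoidal groupoid with $Z_0$ contractible. Let $\bB(Z)$ be the realisation of the simplicial spectrum obtained by group completion in each degree. We use the following standard facts \cite{Seg74,Wal85}.
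\begin{itemize}
\item Since $|Z_\bullet|$ is connected, we have $\Omega^\infty\bB(Z)\simeq|Z_\bullet|$. Moreover, $\bB(iS_\bullet\cN)\simeq\Sigma K(\cN)$.
\item Suppose that $Z'\to Z\to Z''$ is, in each degree, the inclusion of one factor of a product followed by the projection onto the other. Then $\bB(Z')\to\bB(Z)\to\bB(Z'')$ is a cofibre sequence.
\item The group completion of the free symmetric monoidal groupoid on a groupoid $D$ is $\Sigma^\infty BD_+$ (Barratt--Priddy--Quillen).
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:complex}]
(a) The direct sum of configurations makes $T^\sym_\bullet$ symmetric monoidal, and $\Phi$ respects direct sums. By Proposition~\ref{prop:push} and Lemma~\ref{lem:fibres}, we have $\bB(T^\sym)\simeq\Sigma K(\cN)$.

Write a configuration without loops as $X=(\bigoplus_eG_e)/W$, where $G_e$ is the source of $x_e$. Then $X=X_S\oplus X_{E\setminus S}$ if and only if $W$ is stable under the projection onto $\bigoplus_{e\in S}G_e$. These subsets $S$ form a Boolean algebra. Its atoms decompose the configuration uniquely into connected components. Hence $T^\sym_p$ is the free symmetric monoidal groupoid on $\coprod_{m\ge1}D^m_p$, where $D^m_p$ is the groupoid of connected normal $p$-flags with $m$ elements.

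Let $F_mT\subseteq T^\sym$ consist of the flags all of whose components have at most $m$ elements. The simplicial operators act on each component separately and do not increase its size. So $F_mT$ is a simplicial symmetric monoidal subgroupoid. Put $F_m=\bB(F_mT)$. The colimit of these spectra is $\bB(T^\sym)$.

Consider the operator $N\alpha^*$ on a connected flag with $m$ elements. If $E_{\alpha(0)}=\emptyset$ and $E_{\alpha(r)}=E$, it leaves the configuration unchanged. Otherwise the result has fewer than $m$ elements. Make $(D^m_\bullet)_+$ a pointed simplicial groupoid by sending a flag to the base point in the second case. Then discarding all components with fewer than $m$ elements is a simplicial map, and the facts above give
\[ F_m/F_{m-1}\simeq\Sigma^\infty|(D^m_\bullet)_+|. \]
The $p$-simplices of $(\Delta^1/\partial\Delta^1)^{\wedge m}$ other than the base point are the chains $\emptyset=E_0\subseteq\dots\subseteq E_p=\{1,\dots,m\}$. Therefore $|(D^m_\bullet)_+|\simeq((\Conf^c_m)_+\wedge S^m)_{h\fS_m}$.

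(b) Let $\Lambda=\bZ[1/(n+2)!]$. The quotient $F_m/F_{m-1}$ is $m$-connective, so $H_{n+1}(\Sigma K(\cN);\Lambda)=H_{n+1}(F_{n+2};\Lambda)$. For $m\le n+2$, the order of $\fS_m$ is invertible in $\Lambda$. So the $\Lambda$-homology of $F_m/F_{m-1}$ is concentrated in degree $m$, where it is $C_m\otimes\Lambda$. Hence the homology of $F_{n+2}$ is computed by a chain complex with these groups.

To identify the differential, consider the map $\Sigma^\infty|\Conf|\to\bB(T^\sym)$ induced by $T^\ord_\bullet\to T^\sym_\bullet$. It sends the cubical $m$-skeleton to $F_m$. An $m$-cube which is not connected is sent to $F_{m-1}$, and a connected $m$-cube $M$ is sent to the sphere indexed by $M$. So this map induces the projection $M\mapsto[M]$ from the reduced cellular chain complex of $|\Conf|$. This is a surjective chain map, and hence the differential is that of Definition~\ref{def:complex}. We have shown that $H_{n+1}(\Sigma K(\cN);\Lambda)\cong H_{n+1}(C_*)\otimes\Lambda$.

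Finally, $\pi_j\bS\otimes\Lambda=0$ for $0<j\le n$, since the stable stems have no $p$-torsion below degree $2p-3$. As $\Sigma K(\cN)$ is $1$-connective, the Atiyah--Hirzebruch spectral sequence shows that the Hurewicz map
\[ K_n(\cN)\otimes\Lambda\to H_{n+1}(\Sigma K(\cN);\Lambda) \]
is an isomorphism.
\end{proof}

\section{The $K$-theory of matroids}\label{sec:matroids}

Matroids form a minor system with the usual notions of restriction, contraction and loop \cite{Oxl11}. In the proto-exact category $\Mat$ of \cite{EJS20}, the short exact sequences are those of the form $M|S\to M\to M/S$. So $iS_p\Mat$ is the groupoid of triples $(E,M,E_\bullet)$ with $E_0=\emptyset$ and $E_p=E$, where $M$ may have loops. The simplicial operator belonging to $\alpha\colon[r]\to[p]$ passes to the minor $M[E_{\alpha(0)},E_{\alpha(r)}]$. The spectrum $K(\Mat)$ is given by $\Sigma K(\Mat)=\bB(iS_\bullet\Mat)$.

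\begin{theorem}\label{thm:matroids}
The ground set and the rank of a matroid induce an equivalence
\[ K(\Mat)\xrightarrow{\ \sim\ }\bS\times H\bZ. \]
In particular, $K_n(\Mat)\cong\pi_n\bS$ for every $n\ge1$.
\end{theorem}

Let $T_\bullet$ and $W_\bullet$ now refer to matroids, in the symmetric variant. The increments $\rk E_i-\rk E_{i-1}$ define a simplicial map from $W_\bullet$ to the nerve $[p]\mapsto\bN^p$ of the monoid $\bN$. The following lemma replaces Lemma~\ref{lem:fibres}.

\begin{lemma}\label{lem:matroidfibres}
The functor $W_p\to\bN^p$ has contractible fibres.
\end{lemma}

\begin{proof}
Fix $0=r_0\le r_1\le\dots\le r_p$, and consider the normal flags $x=(E,M,E_\bullet)$ with $\rk E_i=r_i$. Fix also a chain of sets $\emptyset=B_0\subseteq\dots\subseteq B_p=B$ with $|B_i|=r_i$. Such flags exist, for example the free matroid on $B$ with this chain. Call this flag $x_0$.

Let $M^+$ be the matroid on $E\sqcup B$ obtained by adding the elements of $B_i\setminus B_{i-1}$ freely to the closure of $E_i$. In other words, $M^+$ is induced from $M$ across the bipartite graph which joins each $e\in E$ to itself and each $b\in B_i\setminus B_{i-1}$ to all of $E_i$, see \cite[Section~11.2]{Oxl11}. By Rado's theorem, and because the $E_i$ are nested, its rank function is
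\begin{equation}\label{eq:rank}
\rk^+(A\sqcup B')=\min_{0\le i\le p}\big(\rk(A\cup E_i)+|B'\setminus B_i|\big)\qquad(A\subseteq E,\ B'\subseteq B).
\end{equation}
This formula shows that $M^+|E=M$, that $B$ is independent, and that
\[ \rk^+(E_j)=\rk^+(B_j)=\rk^+(E_j\sqcup B_j)=r_j \]
for all $j$. Hence $x^+=(E\sqcup B,M^+,E_\bullet\sqcup B_\bullet)$ is a normal flag in which both $E$ and $B$ are spanning, and $x^+|B=x_0$.

If $E'\subseteq E$ is spanning, then $\rk(A\cup E_i)=\rk(A\cup(E_i\cap E'))$. So \eqref{eq:rank} shows that $(x|E')^+=x^+|(E'\sqcup B)$. Therefore $x\mapsto x^+$ is an endofunctor of the fibre, and the inclusions $x\to x^+\leftarrow x_0$ are natural. The fibre is thus contractible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matroids}]
By Proposition~\ref{prop:push} and Lemma~\ref{lem:matroidfibres}, the rank induces a weak equivalence $|T_\bullet|\to B\bN\simeq S^1$. It is additive in direct sums, so $\bB(T)\simeq\Sigma H\bZ$.

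Let $\Fin\subseteq\Mat$ consist of the matroids all of whose elements are loops. Then $iS_\bullet\Fin$ is the bar construction of the groupoid of finite sets, so $\bB(iS_\bullet\Fin)\simeq\Sigma\bS$. Every matroid is uniquely the direct sum of its loops and a matroid without loops. Hence the sequence
\[ iS_\bullet\Fin\longrightarrow iS_\bullet\Mat\xrightarrow{\ N\ }T_\bullet \]
is a product decomposition in each degree. We obtain a cofibre sequence $\bS\to K(\Mat)\to H\bZ$ whose second map is the rank. The ground set provides a retraction of the first map, and the theorem follows.
\end{proof}

\section{The relation to binary complexes}\label{sec:binary}

We first make Theorem~\ref{thm:main} explicit in degree one, without inverting any primes. This gives a counterpart of the description of $K_1$ in \cite{KKW20}, in which the number of elements is fixed instead of the length.

\begin{cor}
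Let $\overline C_m$ be the free abelian group on $\Conf_m$ modulo the degenerate cubes, with the cubical differential. There is an exact sequence
\[ 0\to K_1(\cN)\to\frac{\ker(\overline C_2\to\overline C_1)}{\operatorname{im}(\overline C_3\to\overline C_2)}\to{\textstyle\bigwedge^2}K_0(\cN)\to0. \]
\end{cor}

\begin{proof}
By Theorem~\ref{thm:main}, the middle term is $H_2(BQ\cN)$. The first $k$-invariant of the infinite loop space $BQ\cN$ is a stable operation of degree two. It therefore factors through $\mathrm{Sq}^2$, which vanishes on classes of degree one. So the $2$-type of $BQ\cN$ is the product of two Eilenberg--Mac\,Lane spaces, and the claim follows from the K\"unneth theorem.
\end{proof}

In Grayson's description, a single binary multicomplex already defines a class in $K_n$. In ours, a class is a cycle, and it may involve many submodules. The next proposition shows that Grayson's generators admit no bound on their size. Its proof is the usual rigidity argument for regulators.

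\begin{prop}\label{prop:unbounded}
Let $n\ge3$ be odd, and fix $k$ and $r$. Consider the binary acyclic multicomplexes of $\overline\bQ$-vector spaces which are supported on $[0,k]^n$ and have total dimension at most $r$. Their classes generate a subgroup of finite rank in $K_n(\overline\bQ)$, whereas $K_n(\overline\bQ)$ has infinite rank.
\end{prop}

\begin{proof}
There are finitely many choices for the underlying graded vector space. For each of them, the differentials are the points of a scheme $Z$ of finite type over $\overline\bQ$. It suffices to show that two points of the same irreducible component of $Z$ define the same class modulo torsion.

Choose a smooth connected curve $C\to Z$ passing through both points. Over $C$ we have a binary acyclic multicomplex of vector bundles. By the naturality of Grayson's isomorphism \cite[Corollary~7.2]{Gra12}, it defines a class $\xi\in K_n(C)$ which specialises to the two given classes. Write $n=2i-1$. For each embedding $\overline\bQ\to\mathbb{C}$, the Beilinson regulator of $\xi$ lies in $H^1_{\mathcal D}(C_{\mathbb C},\bR(i))$, see \cite{Bei84}. Since $i\ge2$, we have $F^iH^1(C_{\mathbb C},\mathbb C)=0$, so this group is pulled back from a point. Hence the two classes have the same regulator for every embedding.

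For a number field $L$, these regulators are jointly injective on $K_n(L)\otimes\bQ$, and the dimension of this space is at least the number of complex places of $L$ \cite{Bor74,Bur02}. Both assertions follow by passing to the colimit over $L$.
\end{proof}

\begin{thebibliography}{BCGP24}

\bibitem[BCGP24]{BCGP24} F.~Brown, M.~Chan, S.~Galatius and S.~Payne, \emph{Hopf algebras in the cohomology of $\mathcal A_g$, $\mathrm{GL}_n(\bZ)$, and $\mathrm{SL}_n(\bZ)$}, arXiv:2405.11528.

\bibitem[Bei85]{Bei84} A.~Beilinson, \emph{Higher regulators and values of $L$-functions}, J. Soviet Math. \textbf{30} (1985), 2036--2070.

\bibitem[BMS87]{BMS87} A.~Beilinson, R.~MacPherson and V.~Schechtman, \emph{Notes on motivic cohomology}, Duke Math. J. \textbf{54} (1987), 679--710.

\bibitem[Bor74]{Bor74} A.~Borel, \emph{Stable real cohomology of arithmetic groups}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{7} (1974), 235--272.

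\bibitem[Bur02]{Bur02} J.~I. Burgos Gil, \emph{The regulators of Beilinson and Borel}, CRM Monograph Series, vol.~15, Amer. Math. Soc., 2002.

\bibitem[EJS20]{EJS20} C.~Eppolito, J.~Jun and M.~Szczesny, \emph{Proto-exact categories of matroids, Hall algebras, and $K$-theory}, Math. Z. \textbf{296} (2020), 147--167.

\bibitem[Gon95]{Gon95} A.~B. Goncharov, \emph{Geometry of configurations, polylogarithms, and motivic cohomology}, Adv. Math. \textbf{114} (1995), 197--318.

\bibitem[Gra12]{Gra12} D.~R. Grayson, \emph{Algebraic $K$-theory via binary complexes}, J. Amer. Math. Soc. \textbf{25} (2012), 1149--1167.

\bibitem[KKW20]{KKW20} D.~Kasprowski, B.~K\"ock and C.~Winges, \emph{$K_1$-groups via binary complexes of fixed length}, Homology Homotopy Appl. \textbf{22} (2020), 203--213.

\bibitem[KW20]{KW20} D.~Kasprowski and C.~Winges, \emph{Shortening binary complexes and commutativity of $K$-theory with infinite products}, Trans. Amer. Math. Soc. Ser. B \textbf{7} (2020), 1--23.

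\bibitem[K\"oc26]{Koe26} B.~K\"ock, \emph{On presentations of $K$-groups by generators and relations}, arXiv:2605.28461.

\bibitem[Nen98]{Nen98} A.~Nenashev, \emph{$K_1$ by generators and relations}, J. Pure Appl. Algebra \textbf{131} (1998), 195--212.

\bibitem[Oxl11]{Oxl11} J.~Oxley, \emph{Matroid theory}, second ed., Oxford University Press, 2011.

\bibitem[Qui73]{Qui73} D.~Quillen, \emph{Higher algebraic $K$-theory I}, Lecture Notes in Math., vol.~341, Springer, 1973, 85--147.

\bibitem[Rog92]{Rog92} J.~Rognes, \emph{A spectrum level rank filtration in algebraic $K$-theory}, Topology \textbf{31} (1992), 813--845.

\bibitem[Seg74]{Seg74} G.~Segal, \emph{Categories and cohomology theories}, Topology \textbf{13} (1974), 293--312.

\bibitem[Sus84]{Sus84} A.~A. Suslin, \emph{Homology of $\mathrm{GL}_n$, characteristic classes and Milnor $K$-theory}, Lecture Notes in Math., vol.~1046, Springer, 1984, 357--375.

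\bibitem[Wal85]{Wal85} F.~Waldhausen, \emph{Algebraic $K$-theory of spaces}, Lecture Notes in Math., vol.~1126, Springer, 1985, 318--419.

\bibitem[Wit26]{Wit26} T.~Wittich, \emph{$K_1$ of matroids}, arXiv:2610.15551.

\end{thebibliography}

\end{document}
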